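\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
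\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Clifford-Wolf homogeneous Finsler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Finsler space is Clifford-Wolf homogeneous if each point can be carried to each other point by an isometry of constant displacement. We classify all connected Clifford-Wolf homogeneous Finsler spaces, with no assumption on the form of the metric or on the fundamental group. The universal cover is a product of a Euclidean space, compact simple Lie groups and odd dimensional spheres. The metric arises from a holonomy invariant norm by a navigation in which the wind depends on the holonomy orbit of the velocity. We also classify the restrictively Clifford-Wolf homogeneous spaces, and show that the two classes agree in the simply connected case.
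\end{abstract}

\section{Introduction}

An isometry $\rho$ of a connected Finsler space $(M,F)$ is a Clifford-Wolf translation (CW-translation) when its displacement $d(x,\rho(x))$ does not depend on $x$. The space is CW-homogeneous when any point can be carried to any other by a CW-translation. It is restrictively CW-homogeneous when every point has a neighborhood whose points are related in this way.

The simply connected CW-homogeneous Riemannian manifolds were found by Berestovskii and Nikonorov \cite{BN}. They are the products of a Euclidean space, round spheres of odd dimension and compact simple Lie groups with bi-invariant metrics. Xu and Deng \cite{XD1} proved that the simply connected CW-homogeneous Randers spaces come from these by navigation along a Killing field of constant length, and they asked for the classification of general CW-homogeneous Finsler spaces. They later settled the case of spheres \cite{XD2}, of left invariant $(\alpha,\beta)$-metrics on compact semisimple groups \cite{XD3}, and of certain left invariant $(\alpha_1,\alpha_2)$-metrics \cite{XD4}. Only Randers metrics occur in those cases. In this paper we solve the general problem.

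By a \emph{model space} we mean a Riemannian product
$$P=\R^m\times M_1\times\cdots\times M_k\qquad(m,k\ge0),$$
where each $M_i$ is a simply connected compact simple Lie group with a bi-invariant metric, or a unit sphere $S^{2n-1}\subset\mathbb C^n$ with $n\ge3$. We count $S^3$ as a group. Fix a base point $o$, equal to the identity in the group factors, and write $V=T_oP=V_0\oplus V_1\oplus\cdots\oplus V_k$. The holonomy group $\cH$ is the product of the groups $\Ad(M_i)$ for the group factors and $\mathrm{SO}(V_i)$ for the spheres. Let $\fa_i\subset V_i$ be a Cartan subalgebra, respectively the tangent line of the Hopf circle, and put
$$\fa'=\fa_1\oplus\cdots\oplus\fa_k,\qquad \fa=V_0\oplus\fa'.$$
Let $L$ be the transitive group formed by the translations of $\R^m$, the left translations of the group factors and the unitary groups of the spheres.

\begin{definition}\label{datum}
A \emph{navigation datum} on $P$ is a pair $(F_0,w)$, where $F_0$ is an $\cH$-invariant Minkowski norm on $V$, and $w:V\to\fa'$ is constant on $\cH$-orbits, positively homogeneous of degree one and smooth away from $0$. We require that there be a Minkowski norm $f$ on $\fa$ with $f(\lambda+w(\lambda))=F_0(\lambda)$ for all $\lambda\in\fa$.
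\end{definition}

We shall see that a navigation datum determines a unique $L$-invariant Finsler metric $F$ on $P$ with
\begin{equation}\label{nav}
F(\Psi(y))=F_0(y),\qquad\text{where }\Psi(y)=y+w(y),\quad y\in V,
\end{equation}
and that $F$ determines the datum. Our main result is the following.

\begin{theorem}\label{main}
For a connected simply connected Finsler space the following are equivalent.
\begin{description}
\item{\rm(1)} It is CW-homogeneous.
\item{\rm(2)} It is restrictively CW-homogeneous.
\item{\rm(3)} It is isometric to a model space with the metric of a navigation datum.
\end{description}
\end{theorem}

Ordinary navigation is the case $w(y)=F_0(y)w_0$ with a fixed wind $w_0$. The Randers metrics of \cite{XD1} are of this form, the indicatrix of $F_0$ being an ellipsoid. On a single sphere every datum is of this kind, which is the theorem of \cite{XD2}. In general there is much more freedom, because the requirement in Definition \ref{datum} holds whenever $w$ is $C^2$-small on the unit sphere. For example, on $\mathrm{SU}(3)$ take
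$$F_0(y)=|y|,\qquad w(y)=\sqrt{-1}\,|y|^{-2}\,\mathrm{tr}(y^3)\,w_0,$$
with $w_0\in\fa$ small and nonzero. This gives a CW-homogeneous metric which is reversible and left invariant, but not bi-invariant.

Simple connectivity can also be removed. We identify $u\in\fa$ with the $L$-invariant vector field which it defines, and denote the time one flow of this field by $\varphi_u$. Put $A=\{\varphi_u:u\in\fa\}$. Let $\cZ\subset A$ be the product of $\R^m$, the centers of the group factors and the groups $\{\pm1\}$ of the spheres. Finally let $R=\R^m\times R_1\times\cdots\times R_k$. Here $R_i$ is the group of right translations for a group factor. For a sphere, $R_i$ is either the group of unit complex scalars, or the group of unit scalars of a quaternionic structure extending the complex one.

\begin{theorem}\label{restr}
A connected Finsler space is restrictively CW-homogeneous if and only if it is isometric to $(P,F)/\Gamma$, where $F$ is the metric of a navigation datum $(F_0,w)$, and $\Gamma$ is a discrete subgroup of a group $R$ which preserves each of the vector fields $w(y)$, $y\in V$.
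\end{theorem}

For $\Gamma\subset A$ put $\Gamma^*=\{u\in\fa:\varphi_u\in\Gamma\}$. Call $\lambda\in\fa$ \emph{minimal} if $\Psi(\lambda)$ is an $F$-shortest vector of $\Psi(\lambda)+\Gamma^*$.

\begin{theorem}\label{quot}
A quotient as in Theorem \ref{restr} is CW-homogeneous if and only if $\Gamma\subset A$ and
\begin{equation}\tag{C}
\varphi_{\lambda-\mu}\in\cZ\quad\text{whenever $\lambda,\mu$ are minimal and }\Psi(\lambda)-\Psi(\mu)\in\Gamma^*.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If $w=F_0\,w_0$ with a fixed $w_0\in\fa'$, the quotient is CW-homogeneous exactly when $\Gamma\subset\cZ$. The connected CW-homogeneous Riemannian manifolds are the quotients of model spaces, with rescaled factors, by discrete subgroups of $\cZ$. In particular they are globally symmetric.
\end{corollary}

As in \cite{XD2}, we study a Killing field of constant length through the projection of its adjoint orbit into the indicatrix. For Riemannian metrics such fields were analysed by Xu and Wolf \cite{XW}, by Wolf, Podest\`a and Xu \cite{WPX}, and by Nikonorov \cite{Ni}. Our Lemmas \ref{basic} and \ref{herm} are Finsler counterparts of Nikonorov's orthogonality relations and of his reduction to Hermitian symmetric pairs. The main new step is to select generic fields by Sard's theorem. For these, the topology of the projected orbits forces the orbits of the simple factors to be groups or spheres, up to covering.

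Section 2 fixes the notation. Section 3 treats navigation data, and Section 4 treats Killing vector fields of constant length. The theorems are proved in Sections 5 and 6.

\section{Preliminaries}

Minkowski norms and Finsler metrics are smooth away from zero and strongly convex. They need not be reversible. For a Minkowski norm $F$ and $v\neq0$, we write $\xi_v$ for the differential and $(\cdot,\cdot)_v$ for the Hessian of $E=\frac12F^2$ at $v$. The Legendre map $v\mapsto\xi_v$ is a diffeomorphism onto the nonzero covectors, and it takes the indicatrix to that of the dual norm. When an auxiliary inner product $\la\cdot,\cdot\ra$ is given, we regard covectors as vectors. For geodesics and the cut locus, including the continuity of the cut time, see \cite{BCS}.

The isometry group of a Finsler space is a Lie group \cite{DH}. It is transitive if the space is connected and restrictively CW-homogeneous, since its orbits are then open.

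\begin{theorem}[\cite{DX}, {\cite[Section 3]{XD1}}]\label{known}
The flow curves of a Killing field of constant length are geodesics. A connected homogeneous Finsler space is restrictively CW-homogeneous if and only if every tangent vector is a value of a Killing field of constant length.
\end{theorem}

Consider a model space $P$. The space $\fa'$ carries a root system. On a sphere factor the roots are the two unit vectors of $\fa_i$, with root space $V_i\cap\fa_i^\perp$. Let $W$ be the Weyl group, whose elements we represent in $\cH$, and let $\fa_+\supset V_0$ be a closed chamber. An orbit $\cH y$ meets $\fa$ in a $W$-orbit, and it meets $\fa_+$ in one point $y_+$, the \emph{type} of $y$. Using $L$ we define the type of any vector in $TP$. It is preserved by $R$ and by parallel transport. A nonzero vector is \emph{regular} if its type lies on no wall. If $\lambda\in\fa$ is regular, the normal space of $\cH\lambda$ at $h\lambda$ is $h\fa$. We use three standard facts.
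\begin{description}
\item{(a)} $\la\eta,y\ra\le\la\eta,y_+\ra$ for $\eta\in\fa_+$ and $y\in V$.
\item{(b)} Two nonzero vectors in a closed chamber of an irreducible root system have positive inner product.
\item{(c)} A smooth $W$-invariant function on $\fa\setminus0$ extends to a smooth $\cH$-invariant function on $V\setminus0$ \cite{Da}.
\end{description}

Let $f$ be a Minkowski norm on $\fa$ and $\alpha$ a root. For $v\ne0$ let $\sigma_\alpha(v)$ be the second point of the line $v+\R\alpha$ at which $f$ equals $f(v)$. In the case of tangency put $\sigma_\alpha(v)=v$.

\begin{lemma}\label{chord}
The map $\sigma_\alpha$ is smooth. At a fixed point $v$ its differential is the $(\cdot,\cdot)_v$-orthogonal reflection in $\alpha$. If $v-\sigma_\alpha(v)=\lambda-s_\alpha\lambda$, then $\la\xi_v,\alpha\ra$ and $\la\lambda,\alpha\ra$ have the same sign or both vanish.
\end{lemma}

\begin{proof}
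Write $\sigma_\alpha(v)=v-c\alpha$ and $E=\frac12f^2$. Then $c$ is the unique zero of the smooth function
$$c^{-1}\big(E(v)-E(v-c\alpha)\big)=\la\xi_v,\alpha\ra-\tfrac c2(\alpha,\alpha)_v+O(c^2),$$
whose derivative in $c$ is negative. The assertions follow from this and the implicit function theorem.
\end{proof}

\section{Navigation data}

We first show that the condition on $\fa$ in Definition \ref{datum} is enough to produce a norm on $V$.

\begin{proposition}\label{extend}
Let $(F_0,w)$ be a navigation datum. Then $\Psi$ is a diffeomorphism of $V\setminus0$, and $F=F_0\circ\Psi^{-1}$ is a Minkowski norm which determines the datum. For $\lambda\in\fa_+\setminus0$ and $h\in\cH$, the vector $h^{-1}\xi_{\Psi(h\lambda)}$ lies in the same open face of $\fa_+$ as $\lambda$.
\end{proposition}

\begin{proof}
We may assume $k\ge1$, so that $\dim V\geq3$. We have $\sigma_\alpha\Psi(\lambda)=\Psi(s_\alpha\lambda)$ for regular $\lambda\in\fa$, hence for all $\lambda\ne0$. Thus
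\begin{equation}\label{recover}
v-\sigma_\alpha(v)=\lambda-s_\alpha\lambda\qquad\text{for }v=\Psi(\lambda).
\end{equation}
Since $v$ and $\lambda$ have the same $V_0$-component, $f$ determines the datum.

Fix $\lambda\in\fa_+\setminus0$, and let $\fa_\lambda$ be the span of its face. It contains the gradient at $\lambda$ of every $\cH$-invariant function. For $p\in\fa'$ put $E_p=\frac12F_0^2-\la p,w\ra$ and $\eta(p)=\nabla E_p(\lambda)$. Both are affine in $p$. For $s\in W$ let $\xi_s$ be the gradient of $\frac12f^2$ at $\Psi(s\lambda)$, and let $p_s$ be its $\fa'$-component. Differentiating $f(s\lambda+w(\lambda))=F_0(\lambda)$ gives $\xi_s=s\eta(p_s)$. By (\ref{recover}) and Lemma \ref{chord}, $\eta(p_s)$ lies in the open face of $\lambda$.

Suppose $d\Psi_{h\lambda}(h\nu)=0$, that is, $\nu=-h^{-1}u$ with $u=dw_\lambda(\nu)$. For every $s$,
$$dE_0(\nu)=\la\eta(p_s),\nu\ra+\la p_s,u\ra=\la\eta(p_s),s^{-1}u-h^{-1}u\ra .$$
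By (a) this is nonnegative when $s^{-1}u=u_+$, and nonpositive when $s^{-1}u=u_-:=-(-u)_+$. So it is zero. The linear forms $\la\cdot,u_\pm-h^{-1}u\ra$ do not change sign on the face and vanish at interior points of it. Hence they vanish on $\fa_\lambda$, and $\la\lambda,u_+\ra=\la\lambda,u_-\ra$. By (b), $u_i=0$ whenever $\lambda_i\ne0$. Therefore $\nu\perp\fa_\lambda$, which gives $u=0$ and $\nu=0$. So $\Psi$ is a homogeneous local diffeomorphism of the simply connected space $V\setminus0$. It is then a covering, hence a diffeomorphism.

Let $p(h)$ be the $\fa'$-component of $\nabla E$ at $\Psi(h\lambda)$. Differentiate $E(hy+w(y))=E_0(y)$ once and twice at $y=\lambda$. We find that $\nabla E=h\eta(p(h))$, and that the Hessian of $E$ pulls back to the Hessian of $E_{p(h)}$ at $\lambda$. In particular the Hessian of $E_{p_s}$ at $\lambda$ is positive definite on $\fa$. By invariance it preserves $\fa$, and it acts on the root space of $\alpha$ as the scalar $\la\alpha,\eta(p_s)\ra/\la\alpha,\lambda\ra$. When $\la\alpha,\lambda\ra=0$, this scalar is replaced by its limit, the second derivative of $E_{p_s}$ along $\alpha/|\alpha|$. So this Hessian is positive definite on $V$. Both remaining assertions will therefore follow from
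$$p(h)\in Q:=\conv\{p_s:s\in W\}.$$
By continuity it suffices to prove this for regular $\lambda$.

Let $\omega_1,\dots,\omega_r\in\fa'$ be the fundamental weights and $s_1,\dots,s_r$ the simple reflections. Consider the polyhedron
$$\Pi=\{p\in\fa':\la\omega,p\ra\le\la\omega_j,\eta(p)\ra\text{ for all $j$ and all }\omega\in W\omega_j\}.$$
It contains $p_s$, where equality holds exactly for $\omega=s\omega_1,\dots,s\omega_r$. These $r$ equations have only one solution. Indeed, they say that $p$ is the $\fa'$-component of $s\eta(p)$, and then $s\eta(p)$ is the unique covector which $d\Psi_{s\lambda}$ pulls back to $dE_0$. So $p_s$ is a simple vertex of $\Pi$, and its $r$ edges lead to the vertices $p_{ss_j}$. If $p_s$ maximizes a linear function on $Q$, it therefore maximizes it on $\Pi$. Hence $\Pi=Q$.

If $\eta(p(h))\in\fa_+$, then $p(h)\in\Pi=Q$ by (a), and so $\eta(p(h))$ is interior to $\fa_+$. The set of such $h$ is thus open and closed. It contains the identity, so it is all of $\cH$.
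\end{proof}

The next proposition recognizes these norms.

\begin{proposition}\label{recog}
Let $F$ be a Minkowski norm on $V$ and $\fw\subset\fa'$ a subspace. Suppose that a dense subset of $V$ is covered by sets $\cH\lambda+u$, with $\lambda\in\fa$ regular and $u\in\fw$, on each of which $F$ is constant. Then $F$ comes from a navigation datum with $w(V)\subset\fw$.
\end{proposition}

\begin{proof}
Let $f=F|_\fa$. Let $\Lambda$ be the closure in $(\fa\times\fw)\setminus0$ of the set of all $(\lambda,u)$ with $\lambda$ regular and $F$ constant on $\cH\lambda+u$. The function $\max_hF(h\lambda+u)$ is homogeneous and vanishes only at $(0,0)$, so it is proper. Passing to limits, we see that the sets $\cH\lambda+u$ with $(\lambda,u)\in\Lambda$ cover $V\setminus0$. So each $v\in\fa\setminus0$ is a sum $\lambda+u$ with $(\lambda,u)\in\Lambda$. For any such pair we have $v-\sigma_\alpha(v)=\lambda-s_\alpha\lambda$, by continuity from the regular case. Hence $\lambda=\Theta(v)$ is a smooth homogeneous function of $v$. By Lemma \ref{chord}, the gradient of $f$ at $v$ lies in the same open Weyl face as $\Theta(v)$.

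The map $\Theta$ is injective. Suppose that $(\lambda,u),(\lambda,u')\in\Lambda$ and $u\ne u'$. Choose $s$ so that $s\lambda$ and $u'-u$ lie in one closed chamber. Then $\la\xi_{s\lambda+u},u'-u\ra\ge0$, and strict convexity gives $f(\lambda+u')>f(\lambda+u)$. By symmetry this is absurd.

Next suppose that $d\Theta_v(z)=0$, so that $z\in\fa'$. The maps $\sigma_s(v)=v-\Theta(v)+s\Theta(v)$ preserve $f$ and satisfy $\Theta\sigma_s=s\Theta$ and $d\sigma_s(z)=z$. So $d\Theta(z)=0$ at all the points $\sigma_s(v)$, and $\la\xi_{\sigma_s(v)},z\ra$ is independent of $s$. Placing $s\Theta(v)$ in a chamber with $z$, and then with $-z$, shows that this number is zero. We may now assume that $\Theta(v)$ and $z$ lie in one closed chamber. By (b), for each $i\geq1$ either $z_i=0$ or $\Theta(v)_i=0$. In the second case $\sigma_\alpha$ fixes $v$ and $d\sigma_\alpha$ fixes $z$ for all roots $\alpha\in\fa_i$, so $(z,\fa_i)_v=0$. Therefore $(z,z)_v=0$ and $z=0$.

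It follows that $\Theta$ is a diffeomorphism of $\fa\setminus0$. The functions $F_0=f\circ\Theta^{-1}$ and $w=\Theta^{-1}-\mathrm{id}$ are $W$-invariant. Extend them to $V$ by (c). Then (\ref{nav}) holds.

It remains to show that $F_0$ is strongly convex. Let $y,z\ne0$, and let $\dot w,\ddot w$ be the derivatives of $w(y+tz)$ at $t=0$. For every $h\in\cH$, with $v=hy+w(y)$,
$$\frac{d^2}{dt^2}\Big|_{t=0}\tfrac12F_0(y+tz)^2=(hz+\dot w,hz+\dot w)_v+\sum_{i\geq1}\la\xi_v,\ddot w_i\ra .$$
We have $\xi_{\Psi(h\lambda)}\in h\fa$ for regular $\lambda\in\fa$, hence for all $\lambda\neq0$. If $y_i=0$, we can vary the $i$-th component of $h$ without changing $v$, and so $\xi_v\perp V_i$. Choose $h$ with $hy$ and $\ddot w$ in one closed chamber. By (b), each term of the sum is positive at $h$ or vanishes identically. So the sum is nonnegative on an open subset of $\cH$. The analytic function $hz+\dot w$ is not identically zero, so the first term is positive somewhere on this subset.
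\end{proof}

The isotropy group of $L$ acts on $V$ through $\cH$ and fixes $\fa$. So the norm $F$ of a navigation datum extends to an $L$-invariant metric. Formula (\ref{nav}) then holds at every point of $P$, with $F_0(y)$ and the field $w(y)$ depending only on the type of $y$. Hence an element of $R$ which preserves all the fields $w(y)$ is an isometry. This applies to the elements of $A$.

Let $L^R$ be the centralizer of $R$ in $L$. It is transitive, and it differs from $L$ only in that $\mathrm U(n)$ becomes $\mathrm{Sp}(n/2)$ on the quaternionic factors. Write $\Exp$ for the Riemannian exponential map of $P$. For a fixed wind, the following description of geodesics is well known \cite{Zi,FM}.

\begin{lemma}\label{geod}
Let $y\in T_xP$ be nonzero.
\begin{description}
\item{\rm(1)} There is $Y\in\mathrm{Lie}(L^R)$ with $Y(x)=y$ whose values all have the same type. The field $Y+w(y)$ is a Killing field of $F$ of constant length. The geodesic with initial vector $y+w(y)$ is $\varphi_{tw(y)}\Exp_x(ty)$.
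\item{\rm(2)} If $y$ is regular, the Jacobi field of a variation of $y$ in $TP$ is bounded if and only if the type of $y$ has derivative zero.
\end{description}
\end{lemma}

\begin{proof}
(1) On $\R^m$ and on the group factors, take the right invariant extension of $y$. On a sphere take a multiple of an orthogonal complex structure. To find it we may assume that $x=(1,0,\dots,0)$ and $y=(q,b,0,\dots,0)$ is a unit vector, with $q$ imaginary and $b$ real. Then
$$\begin{pmatrix}q&-b\\ b&-q\end{pmatrix}\oplus\sqrt{-1}\,I$$
works in both the complex and the quaternionic case. The flow curves of $Y$ are Riemannian geodesics, and $Y$ commutes with $w(y)$. Now apply (\ref{nav}) and Theorem \ref{known}.

(2) Assume that $x=o$ and $y=h\lambda$ with $\lambda=y_+$. The curvature operator of $P$ along $\Exp(ty)$ is parallel and nonnegative, and its kernel at $t=0$ is $h\fa$. So the Riemannian Jacobi field is $t\exp(tY)_*h\dot\lambda+O(1)$. By (1), the Jacobi field of $F$ is
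$$t\,\big(\varphi_{tw(y)}\exp(tY)\big)_*\big(h\dot\lambda+dw_\lambda(\dot\lambda)\big)+O(1).$$
The last vector in parentheses is $d\Psi_y(h\dot\lambda)$, which vanishes only if $\dot\lambda=0$.
\end{proof}

\section{Killing vector fields of constant length}

In this section $(M,F)$ is a connected restrictively CW-homogeneous space. Let $\fg$ be the space of Killing fields of bounded length. On it, $\sup_M(F(X)+F(-X))$ is a norm invariant under all isometries. So $\fg$ is an ideal of the isometry algebra, and it has an invariant inner product $\la\cdot,\cdot\ra$. Write
$$\fg=\fz\oplus\bigoplus_i\fg_i,$$
where $\fz$ is the center and the $\fg_i$ are compact simple ideals. Let $G$ and $G_i$ be the corresponding connected groups. By Theorem \ref{known}, $G$ is transitive. We write $gX$ for $\Ad(g)X$ and $X_i$ for the component of $X$ in $\fg_i$. The roots $\alpha$ of a Cartan subalgebra $\ft$ are regarded as vectors in $\ft$, and $\fg_\alpha$ is the real root plane.

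Fix $o\in M$, put $V=T_oM$, and let $\ev:\fg\to V$ be evaluation at $o$. Its kernel $\fh$ contains no nonzero ideal of $\fg$, and no nonzero element which commutes with a transitive subalgebra. We identify $V^*$ with $\fh^\perp\subset\fg$. A field $X$ has constant length exactly when $F$ is constant on $\ev(GX)$.

\begin{lemma}\label{basic}
Let $X\ne0$ have constant length, and put $v=\ev X$, $\xi=\xi_v$. Then $[\xi,X]=0$, and the following hold.
\begin{description}
\item{\rm(1)} If $X\in\ft$ and $\la\alpha,X\ra>0$, then $\la\alpha,\xi\ra\ge0$, with equality exactly when $\fg_\alpha\subset\fh$. In particular $X$ and $\xi$ lie in a common closed chamber.
\item{\rm(2)} If $X,\xi\in\ft$, the root planes in $[X,\fg]$ are orthogonal for the form $(\ev\cdot,\ev\cdot)_v$, and on each of them this form is a multiple of $\la\cdot,\cdot\ra$. Hence $\fh\cap[X,\fg]$ is a sum of root planes, and it is invariant under $\ad X$.
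\item{\rm(3)} If $X_i\neq0$, then $[X,\fg_i]\not\subset\fh$ and $\xi_i\ne0$.
\end{description}
\end{lemma}

\begin{proof}
Differentiating $E(\ev gX)$ gives $\la\xi_{\ev gX},[Y',gX]\ra=0$ for all $g$ and $Y'$. So $[\xi,X]=0$. A second differentiation gives
$$(\ev[Y,X],\ev[Y',X])_v=\la[Y,X],[Y',\xi]\ra .$$
This proves (2). For $Y=Y'\in\fg_\alpha$ the right side is $\la\alpha,X\ra\la\alpha,\xi\ra|Y|^2$, which proves (1). If $X_i\neq0$, then $[X,\fg_i]$ generates a nonzero ideal, namely $\fg_i$. This gives (3).
\end{proof}

\begin{definition}
Let $X\ne0$ have constant length. Let $\fe(X)$ be the space of those $Z$ in the center of the centralizer of $X$ for which $\la\xi_{\ev gX},gZ\ra$ is independent of $g\in G$. We call $X$ \emph{generic} if $\ev([X,\fg]+\fe(X))=V$.
\end{definition}

\begin{lemma}\label{sard}
For almost every $v\in V$, all Killing fields of constant length with value $v$ are generic.
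\end{lemma}

\begin{proof}
Fix an open face $\sigma$ of a closed Weyl chamber of $\fg$. Its span is the center of the centralizer of each of its points. The set $\Lambda$ of nonzero fields of constant length in $\sigma$ is cut out by the functions $\psi_g(X)=E(\ev gX)-E(\ev X)$. These are smooth near $\Lambda$, and $\fe(X)=\bigcap_g\ker d\psi_g|_X$.

Let $\Lambda_d\subset\Lambda$ be the subset where $\dim\fe=d$. Near a point of $\Lambda_d$, choose $\dim\sigma-d$ of the functions $\psi_g$ with independent differentials. They define a $d$-dimensional manifold $S$ which locally contains $\Lambda$. At each $X\in S\cap\Lambda_d$ we have $\fe(X)\subset T_XS$, hence equality. So $gX$ is generic exactly when $(g,X)$ is a regular point of the map $G\times S\to V$, $(g,X)\mapsto\ev gX$. Countably many such $S$ suffice for all $\sigma$ and $d$. Now apply Sard's theorem.
\end{proof}

We say that $\fg_i$ is of \emph{sphere type} if $\fh$ contains a root plane of $\fg_i$ for some Cartan subalgebra, and of \emph{group type} otherwise. In the next three proofs, $\fg'$ is the ideal complementary to $\fg_i$, $X'=X-X_i$, $\cO=G_iX_i$ and $\fe=\fe(X)$.

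\begin{proposition}\label{group}
If $X$ is generic, $\fg_i$ is of group type and $X_i\ne0$, then $X_i$ is a regular element of $\fg_i$.
\end{proposition}

\begin{proof}
Let $Z\in\fe$. It commutes with $\xi_{\ev X}$, and similarly for all conjugates. So differentiating the condition which defines $\fe$ gives
\begin{equation}\label{orth}
(\ev gZ,\ev gY)_{\ev gX}=0\qquad(Y\in[X,\fg],\ g\in G).
\end{equation}
Suppose that $gZ\in\fh$ for some $g\in G_i$. The isotropy action of $gZ$ on $V$ kills $\ev gX$, so it is skew for $(\cdot,\cdot)_{\ev gX}$. Differentiating (\ref{orth}) at $g$ shows that its image is orthogonal to $\ev[gX,\fg]$. So it kills that space. Hence
$$[gZ,[gX,\fg_i]]\subset\fh\cap[gX,\fg_i]=0,$$
where the last equality comes from Lemma \ref{basic}(2). Since $[gX,\fg_i]$ generates $\fg_i$, we get $Z_i=0$. Thus the kernel of $Z\mapsto\ev gZ$ on $\fe$ is $\fe\cap\fg'\cap\fh$ for every $g\in G_i$.

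For $g\in G_i$, the spaces $\ev[gX,\fg_i]$, $\ev[X,\fg']$ and $\ev(g\fe)$ are mutually orthogonal and have constant dimensions. Their sum is $V$ for $g=1$, hence for all $g$. Also, $gZ$ depends only on $gX_i$. So the first of these spaces forms a copy of the bundle $T\cO$, and the other two form trivial bundles over $\cO$. Consequently the Pontryagin class $p_1(\cO)$ vanishes.

The rest is a standard computation (compare \cite{SW}). Let $T$ be a maximal torus of $G_i$ with $X_i\in\mathrm{Lie}(T)$. By \cite{BH}, $H^4(G_i/T;\R)$ is the space of quadratic forms on $\mathrm{Lie}(T)$ modulo the Killing form. The class $p_1(\cO)$ pulls back to the sum of the squares of the positive roots which do not vanish on $X_i$. So the sum of the squares of the remaining positive roots is a multiple of the Killing form. It vanishes at $X_i$, hence identically. Thus $X_i$ is regular.
\end{proof}

\begin{lemma}\label{herm}
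If $X$ has constant length, $\fg_i$ is of sphere type and $X_i\neq0$, then all the roots positive on $X_i$ take the same value on it. The centralizer of $X_i$ in $\fg_i$ has center $\R X_i$.
\end{lemma}

\begin{proof}
We may conjugate $X_i$ freely. The algebra $\fh$ contains the three dimensional algebra $\fs=\R\alpha+\fg_\alpha$ for some root $\alpha$ of $\fg_i$.

The type $G_2$ cannot occur. Indeed, put $X_i$ in a closed chamber with $\alpha$. By Lemma \ref{basic}, both $\alpha$ and $\xi_i\ne0$ make an angle of at most $\pi/6$ with $X_i$. This contradicts $\xi\perp\fh$.

Suppose that $\alpha$ is a short root. It lies in a subsystem of type $B_2$, so $\fs$ is the standard $\mathfrak{so}(3)$, acting on $e_1,e_2,e_3$, in a subalgebra $\mathfrak{so}(5)$ normalized by $\ft$. Choose $X\in\ft$ with a nonzero component in $\mathfrak{so}(5)$. The rest of $X$ commutes with $\mathfrak{so}(5)$. After a further conjugation the component is $a\,e_2\wedge e_4+b\,e_3\wedge e_5$ with $a\neq0$. Then $e_1\wedge e_2\in\fh\cap[X,\fg]$, and Lemma \ref{basic}(2) gives $e_1\wedge e_4\in\fh$. So $\fh$ contains $\mathfrak{so}(4)$, and with it a long root plane.

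We may therefore assume that $\alpha$ is the highest root and that $X_i$ is dominant. Let $\mathfrak n$ be the sum of the complex root spaces positive on $X_i$. Suppose that $[\mathfrak n,\mathfrak n]\neq0$. This space is stable under the Borel subalgebra, so it contains the highest root vector. Thus $\alpha=\beta+\gamma$, where the roots $\beta,\gamma$ are positive on $X_i$. Since $\la\alpha,\xi\ra=0$, Lemma \ref{basic}(1) gives $\fg_\beta\subset\fh$. Let $C$ be the centralizer of $\fs$ in $G_i$. The same argument for $cX$ and $c\ft$ gives $c\fg_\beta\subset\fh$ for all $c\in C$.

The root planes of the roots $\delta$ with $\la\delta,\alpha^\vee\ra=1$ span the complement $\mathfrak p$ of the symmetric subalgebra $\fs\oplus\mathrm{Lie}(C)$, and $\fg_\beta\subset\mathfrak p$. As $\fg_i$ is simple, $\mathfrak p$ is irreducible under this subalgebra and generates $\fg_i$. So $\fg_i\subset\fh$, which is impossible.

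Hence $\mathfrak n$ is abelian. Build $\alpha$ by adding one simple root at a time. We see that exactly one simple root is positive on $X_i$, and that its coefficient in $\alpha$ is one. Both assertions follow.
\end{proof}

\begin{proposition}\label{sphere}
Let $X$ be generic, $\fg_i$ of sphere type and $X_i\ne0$. Then the universal cover of $G_i\cdot o$ is a sphere $S^{2n-1}$, $n\ge3$, on which $\fg_i$ acts linearly as one of
\begin{equation}\label{list}
\mathfrak{so}(2n),\quad\mathfrak{su}(n),\quad\mathfrak{sp}(n/2),\quad\mathfrak{spin}(7)\ (n=4),\quad\mathfrak{spin}(9)\ (n=8).
\end{equation}
The set $N=\ev\cO$ is a round hypersphere of $V_i=\ev\fg_i$. Its center is $0$, except that for $\mathfrak{su}(n)$ it is a multiple of the Hopf vector.
\end{proposition}

\begin{proof}
\emph{Step 1: $N$ is a smooth sphere.} Assume $F(X)=1$ and put $d=\dim\ev[X,\fg_i]$. By Lemma \ref{basic}, $d>0$ and $\ev|_\cO$ has even rank everywhere. By Lemma \ref{herm}, $\fe\cap\fg'$ has codimension at most one in $\fe$. So
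$$U=\ev\big([X,\fg']+\fe\cap\fg'\big)$$
has codimension at most $d+1$ in $V$. For $g\in G_i$, the covector $\xi_{\ev gX}$ vanishes on $[X,\fg']$, and its restriction to $\fe\cap\fg'$ is independent of $g$. Hence $N+\ev X'$ is contained in
$$\Sigma=\{v:F(v)=1,\ \xi_v|_U=\xi_{\ev X}|_U\}.$$
The Legendre map identifies $\Sigma$ with a section of the dual indicatrix by an affine space of dimension at most $d+1$. Since $\ev|_\cO$ has rank $d$ at $X_i$, the set $\Sigma$ is a smooth sphere of dimension exactly $d$.

At a critical point of the map $\cO\to\Sigma$ the rank is at most $d-2$. So the critical values form a compact semialgebraic subset $B$ of $V$ of dimension at most $d-2$, and $\Sigma\setminus B$ is connected and dense in $\Sigma$. The image meets it in a nonempty open and closed subset. Thus $N+\ev X'=\Sigma$.

\emph{Step 2: $N$ is a hypersurface of $V_i$.} By a dimension count in the conormal bundle, almost every linear function is a Morse function on $\Sigma$ with no critical point in $B$. At a critical point, its index equals that of a height function on the adjoint orbit $\cO$. This index is even, because the Hessian of such a height function is scalar on the root planes of a suitable Cartan subalgebra. As $\chi(\Sigma)=2$, there are exactly two critical points. So $N$ has total absolute curvature $2$. By the Chern-Lashof theorem \cite{CL}, a closed $d$-manifold with this property is a convex hypersurface of an affine $(d+1)$-space. Since $\cO$ affinely spans $\fg_i$, this space is $V_i$.

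It follows that $\Sigma$ is the whole section of the indicatrix by $V_i+\ev X'$. So $N$ is strongly convex. It encloses $0$, the image of the barycenter of $\cO$, and it is invariant under the isotropy group of $G_i$. Hence it is the indicatrix of an invariant Finsler metric $F_i$ on $G_i\cdot o$, for which every $Y\in\cO$ is a unit Killing field.

\emph{Step 3: the orbit is covered by a sphere.} Rescale so that $\ad Y$ has eigenvalues $0,\pm\sqrt{-1}$ for $Y\in\cO$. The unit geodesics of $F_i$ from $o$ are $c_v(t)=\exp(tY)o$, where $v=\ev Y$. The element $z=\exp(2\pi Y)$ is central, hence independent of $Y$.

Vary $Y$ in the direction $[Y',Y]$, with $Y'\in[Y,\fg_i]$. The resulting Jacobi field is $\exp(tY)_*\ev(e^{-t\ad Y}Y'-Y')$. By Lemma \ref{basic}(2) applied to $F_i$, its length for $(\cdot,\cdot)_{\dot c_v(t)}$ is $2|\sin(t/2)|$ times the length of $\ev[Y',Y]$. This covers all variations of $v$ in $N$ when $v$ is a regular value. By continuity the same length formula holds for every $v\in N$. Together with the Gauss lemma, it shows that the exponential map is a local diffeomorphism on the open ball of radius $2\pi$.

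The boundary of the ball is sent to $z\cdot o$. Near the boundary we have $c_v(t)=z\,c_v(t-2\pi)$, which is the backward exponential map at $z\cdot o$ in polar coordinates. Collapsing the boundary thus gives a local homeomorphism $S^{d+1}\to G_i\cdot o$, hence a covering.

\emph{Step 4.} A transitive action of a compact connected Lie group on a manifold homeomorphic to a sphere is equivalent to a linear action. For a simple group with isotropy of positive dimension, acting on a sphere of odd dimension, the possibilities are those in (\ref{list}); see \cite{MS,Bo,On}. The field $X_i$ has no zero on the sphere and satisfies Lemma \ref{herm}. In $\mathfrak{so}(2n)$ it is therefore proportional to a conjugate of $(1,\dots,1,\pm1)$, in $\mathfrak{sp}(n/2)$ to a conjugate of $(1,\dots,1)$, and in the two spin algebras to a conjugate of $(1,0,\dots,0)$. In each case it acts on $\R^{2n}$ as a multiple of a complex structure. In $\mathfrak{su}(n)$ it has two eigenvalues, so it is such a multiple plus an imaginary scalar. Hence $N$ lies in a round hypersphere with the stated center, and it equals that hypersphere by Step 2.
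\end{proof}

\section{Proof of Theorem \ref{restr}}

Let $\Gamma$ be as in the theorem. It acts freely, properly and isometrically. The transitive group $L^R$ and the fields of Lemma \ref{geod}(1) descend to the quotient. By Theorem \ref{known}, the quotient is restrictively CW-homogeneous.

For the converse we keep the notation of Section 4. The \emph{support} of a generic field $X$ is $I=\{i:X_i\ne0\}$. Put $\fg_I=\bigoplus_{i\in I}\fg_i$. By genericity $\fz+\fg_I$ is transitive, that is, $\fg=\fh+\fz+\fg_I$. It follows that $I$ contains every index of sphere type. It also follows that $\ev\fg_I$ equals $V':=\ev[\fg,\fg]$.

\begin{lemma}\label{split}
We have $V'=\bigoplus_{i\in I}V_i$, where $V_i=\ev\fg_i$. If $i\in I$ is of group type, then $\fh\cap\fg_i=0$.
\end{lemma}

\begin{proof}
Let $Y=\sum_{i\in I}Y_i\in\fh$. We conjugate the $X_i$ independently, and let $\xi$ be the covector of the resulting field. All $\xi_i$ with $i\in I$ are nonzero.

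For group type, put $X_i$ in a closed chamber with $Y_i$. Since $X_i$ is regular, $\xi_i$ lies in this chamber too. So $\la\xi,Y_i\ra>0$ unless $Y_i=0$. For sphere type, convexity of $F$ shows that $\xi|_{V_i}$ is an outer conormal of the hypersphere $\ev(G_iX_i)$ at $\ev X_i$. So we can arrange that $\la\xi,Y_i\ra>0$ unless $\ev Y_i=0$. The lemma now follows from $\la\xi,Y\ra=0$.
\end{proof}

Fix a subspace $\fz_0\subset\fz$ which $\ev$ maps isomorphically onto a complement $V_0$ of $V'$. The simply connected group $L_I$ with Lie algebra $\fz_0\oplus\fg_I$ acts transitively on the universal cover $\widetilde M$. Its isotropy group is connected, with Lie algebra $\bigoplus_{i\in I}\fh\cap\fg_i$. By Lemma \ref{split} and Proposition \ref{sphere}, this identifies $\widetilde M$ with a model space. We fix the linear models of the sphere factors once and for all. Let $\cH_I\subset\mathrm{GL}(V)$ be the holonomy group of this model space.

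Different generic fields may have different supports, as happens for a bi-invariant metric. We must therefore compare the groups $\cH_I$.

\begin{lemma}\label{one}
There is a group $\cH$ such that the values of the generic fields with $\cH_I=\cH$ are dense in $V$.
\end{lemma}

\begin{proof}
We may assume $V'\ne0$. Let $C_I$ be the closure in $V^*\setminus0$ of the set of covectors $\xi_{\ev X}$, where $X$ is generic with support $I$. By Lemma \ref{sard} these finitely many sets cover $V^*\setminus0$. We claim that if $\cH_I\ne\cH_{I'}$, then $C_I\cap C_{I'}$ lies in a closed semialgebraic set of codimension at least two. The complement of finitely many such sets is connected and dense, so the claim implies the lemma.

Let $j\in I\setminus I'$. This index is of group type. Since $\fg=\fh+\fz+\fg_{I'}$, some simple ideal $\fs$ of $\fh$ projects isomorphically onto $\fg_j$, and the complementary ideal of $\fh$ projects to zero. The ideal $\fs$ cannot commute with $\fz+\fg_{I'}$, so it projects nontrivially to some $\fg_i$ with $i\in I'$. Call these two projections $\phi_j$ and $\phi_i$. They are $\fh$-equivariant. The ideal $\fh\cap\fg_i$ of $\fh$ commutes with $\fs$, and $\phi_i(\fs)$ does not. So $\ev\phi_i(\fs)$, like $V_j=\ev\phi_j(\fs)$, is a nonzero irreducible $\fs$-module.

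Take $\xi\in C_I\cap C_{I'}$. Fields of uniformly bounded length form a bounded subset of $\fg$. So $\xi=\xi_{\ev X}=\xi_{\ev X'}$, where $X$ and $X'$ are limits of generic fields with supports $I$ and $I'$. The element $X-X'$ lies in $\fh$ and commutes with $\xi$. Therefore its $\fs$-component $\phi_j^{-1}(X_j)$ commutes with both $\phi_j^*\xi$ and $\phi_i^*\xi$, where the star denotes the adjoint map.

If $X_j=0$, then $\phi_j^*\xi=0$. To see this, let $X^{(l)}\to X$ be generic with support $I$, and assume that $X_j^{(l)}/|X_j^{(l)}|\to Y$. For $g\in G_j$, divide the equation $E(\ev gX^{(l)})-E(\ev X^{(l)})=0$ by $|X_j^{(l)}|$. In the limit we get $\la\xi,gY-Y\ra=0$, so $\xi_j=0$.

In either case the pair $(\phi_j^*\xi,\phi_i^*\xi)$ lies in the centralizer $\mathfrak l$ of a nonzero element of $\fs$. There are finitely many such $\mathfrak l$ up to conjugacy. The pairs lying in a conjugate of $\mathfrak l$ form a closed semialgebraic subset of $\fs\times\fs$, of codimension at least $\dim\fs-\dim\mathfrak l\ge2$. If $\ev\phi_i(\fs)\ne V_j$, these two modules are independent. Then $\xi\mapsto(\phi_j^*\xi,\phi_i^*\xi)$ maps $V^*$ onto $\fs\times\fs$, and the claim holds.

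We are left with the case in which $V_j=\ev\phi_i(\fs)\subset V_i$ for every $j\in I\setminus I'$, and likewise with $I$ and $I'$ exchanged. By Lemma \ref{split} we have $i\notin I$. So $V_i\subset V_{j'}$ for some $j'\in I$, which forces $j'=j$ and $V_i=V_j$. Then $\phi_i$ is an isomorphism, and both $\Ad(G_i)$ and $\Ad(G_j)$ act on $V_j$ as the isotropy action of $\exp\fs$. Hence $\cH_I=\cH_{I'}$.
\end{proof}

Fix $I$ with $\cH_I=\cH$, and identify $\widetilde M$ with its model space $P$. The elements of $\fz$ are commuting $L_I$-invariant fields. On a group factor their components are commuting left invariant fields, so they lie in a Cartan subalgebra $\fa_i$. On a sphere factor the invariant fields are the imaginary complex scalars for $\mathfrak{su}(n)$, the imaginary quaternionic scalars for $\mathfrak{sp}(n/2)$, and zero in the other cases of (\ref{list}). So we can choose the complex structures, commuting with $\fg_i$ in the first two cases, so that $\ev\fz\subset\fa$.

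Let $\fw\subset\fa'$ be spanned by $V'\cap\ev\fz$ and the Hopf vectors of the sphere factors with $\fg_i=\mathfrak{su}(n)$. Let $X$ be a generic field whose support has holonomy group $\cH$. By Propositions \ref{group} and \ref{sphere},
\begin{equation}\label{leaf}
\ev(GX)=\cH\lambda+u\qquad\text{with $\lambda$ regular and }u\in\fw .
\end{equation}
By Lemma \ref{one} and Proposition \ref{recog}, the norm $F$ on $V$ comes from a navigation datum with $w(V)\subset\fw$.

Enlarge each sphere factor of $L_I$ to $\mathrm U(n)$ in the cases $\mathfrak{su}(n)$ and $\mathfrak{sp}(n/2)$, and to $\mathrm{SO}(2n)$ in the other cases. The enlarged group contains $L$. Its isotropy group acts through $\cH$ and fixes $\fw$, so it preserves the norm. Since $L_I$ is transitive, the metric is invariant under the enlarged group. It is therefore the metric of the datum.

Finally, a deck transformation commutes with $L_I$. So it is determined by the image of $o$, which is a fixed point of the isotropy group. On a sphere factor these fixed points form the Hopf circle for $\mathfrak{su}(n)$, the quaternionic Hopf fiber for $\mathfrak{sp}(n/2)$, and $\{\pm o\}$ otherwise. Hence the deck group is a discrete subgroup of a group $R$, with quaternionic factors only in the case $\mathfrak{sp}(n/2)$. It preserves the fields in $\fz$, and therefore those in $\fw$. This proves Theorem \ref{restr}.

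\section{Proofs of Theorems \ref{main} and \ref{quot}}

Let $M=(P,F)/\Gamma$ be as in Theorem \ref{restr}. For $y\in V$ put $e(y)=\varphi_{w(y)}\Exp y$, so that $e(ty)$ is the geodesic with initial vector $\Psi(y)$. Let $\cD\subset V$ be the closed set of those $y$ for which this geodesic minimizes in $M$ on $[0,1]$. A point $y$ of a star-shaped set is \emph{extreme} if $ty$ lies outside the set for all $t>1$.

The group $\cH$ acts on $P$ by Riemannian isometries which fix $o$ and commute with $\cZ$. So if $\lambda,\mu\in\fa$ and $\varphi_{\lambda-\mu}\in\cZ$, then
\begin{equation}\label{partner}
e(h\lambda)=\varphi_{\Psi(\lambda)-\Psi(\mu)}\,e(h\mu)\qquad\text{for all }h\in\cH .
\end{equation}

\begin{lemma}\label{inv}
$M$ is CW-homogeneous if and only if $\cD$ is $\cH$-invariant.
\end{lemma}

\begin{proof}
Suppose that $\cD$ is invariant and $y\in\cD$. Then all flow curves of the field $Y+w(y)$ of Lemma \ref{geod} minimize in $M$ on $[0,1]$. Its time one flow is a CW-translation which takes $o$ to the image of $e(y)$. Since $M$ is homogeneous and complete, it is CW-homogeneous.

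Conversely, let $M$ be CW-homogeneous. Consider the regular $y$ in the interior of $\cD$ with the following two properties, where $y_+=\lambda=\lambda_0+\lambda'\in V_0\oplus\fa'$.
\begin{description}
\item{(i)} Every Killing field of constant length on $M$ with value $\Psi(y)$ is generic.
\item{(ii)} The powers of $(\varphi_{\lambda'},\varphi_{w(y)})$ are dense in the closure of the group $\{(\varphi_{t\lambda'},\varphi_{tw(y)}):t\in\R\}$.
\end{description}
Property (i) holds on almost every ray, and (ii) fails at only countably many points of a ray. So these $y$ are dense in $\cD$, and it suffices to prove $\cH y\subset\cD$ for them.

Let $\rho$ be a CW-translation taking $o$ to the image of $e(y)$. For $x$ near $o$, the shortest geodesic $c_x:[0,1]\to M$ from $x$ to $\rho(x)$ is unique and depends smoothly on $x$. As in \cite{Oz}, the path $c_x|_{[t,1]}$ followed by $\rho c_x|_{[0,t]}$ realizes the displacement of $\rho$, so it has no corner. Hence $\rho c_x(t)=c_x(t+1)$ for all real $t$, and the Jacobi fields of the family $c_x$ are bounded. By Lemma \ref{geod}(2), the lifts of these geodesics are
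$$\varphi_{tw(y)}\Exp_x(t\,y(x)),\qquad\text{where $y(x)$ has the constant type $\lambda$}.$$

Given $t\in\R$, use (ii) to choose integers $l_j$ such that $\varphi_{(t-l_j)\lambda_0}\rho^{l_j}(x)\to c_x(t)$ for all $x$ near $o$. These maps are isometries of $M$. So there is an isometry $\rho_t$ with $\rho_t(x)=c_x(t)$ near $o$. Its differential at $o$ depends smoothly on $t$, so $\rho_t$ is a smooth curve in the isometry group. Its derivative at $t=0$ is a Killing field $X$ with $X(x)=\dot c_x(0)$ near $o$.

The field $X-w(y)$ has type $\lambda$ near $o$. Killing fields of a homogeneous space are real analytic, and the type is determined by $\cH$-invariant polynomials. So $X-w(y)$ has type $\lambda$ everywhere, and $X$ has constant length. Its flow curves are geodesics. Thus $\exp X=\rho$ near $o$, hence everywhere. It follows that all flow curves of $X$ minimize on $[0,1]$, that is, $\ev(GX)\subset\Psi(\cD)$.

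Variations of $X$ in $GX$ give bounded Jacobi fields, because the fields in $\fg$ are bounded. By Lemma \ref{geod}(2) and the connectedness of $G$, we get $\ev(GX)\subset\Psi(\cH y)$. By (i), $X$ is generic. As in (\ref{leaf}), $\ev(GX)$ is then a closed manifold whose codimension is the rank of a model space diffeomorphic to $P$. The rank $\dim\fa=m+\log_2\dim H^*(P;\R)$ depends only on the manifold $P$. So $\ev(GX)$ and $\Psi(\cH y)$ have the same dimension, and they coincide.
\end{proof}

By a \emph{flat} of $M_i$ we mean a maximal torus, respectively a great circle through $o$.

\begin{lemma}\label{flat}
Let $\gamma\in\Gamma$ and $\lambda\in\fa$. Suppose that $e(ty')$, $0\leq t\leq1$, is a shortest path in $(P,F)$ from $o$ to $\gamma e(\cH\lambda)$, and that it ends at $\gamma e(y)$ with $y\in\cH\lambda$. Put $c=\varphi_{w(y)-w(y')}\gamma$, so that $\Exp y'=c\Exp y$. Then each $M_i$ has a flat which is tangent to $y_i'$ and contains $c_i(o)$.
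\end{lemma}

\begin{proof}
We may assume $y'\neq0$. Let $\xi=\xi_{\Psi(y')}$, and let $Y'$ extend $y'$ as in Lemma \ref{geod}. By the first variation formula, $\exp(Y')_*\xi$ is normal to $c\Exp(\cH\lambda)$. By Proposition \ref{extend}, $\xi$ and $y'$ have the same stabilizer in $\cH$.

On a group factor, $c\Exp(\cH\lambda)$ is a right translate of the conjugacy class of $a=\exp y_i$. Normality means that $\Ad(a)\xi_i=\xi_i$. Hence $\Ad(a)y_i'=y_i'$. So some maximal torus contains $a$ and is tangent to $y_i'$, and it contains $c_i(o)=a^{-1}\exp y_i'$.

On a sphere factor, $c\Exp(\cH\lambda)$ is a distance sphere about $c_i(o)$, or one of the points $\pm c_i(o)$. If $y_i'\ne0$, then $\xi_i$ is a nonzero multiple of $y'_i$. So the great circle of $y_i'$ meets this set normally, and therefore passes through $c_i(o)$. If $y_i'=0$ there is nothing to prove.
\end{proof}

\begin{proof}[Sufficiency in Theorem \ref{quot}]
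Let $\Gamma\subset A$, and let $D\subset\fa$ be the set of minimal vectors. By strict convexity, if $\lambda\in D$ and $0\le t<1$, then $\Psi(t\lambda)$ is the only shortest vector in its coset. By discreteness, each extreme $\lambda\in D$ has a partner $\mu\in D\setminus\{\lambda\}$ with $\Psi(\lambda)-\Psi(\mu)\in\Gamma^*$.

Now assume (C). For such a pair, (\ref{partner}) shows that $h\lambda$ and $h\mu$ give distinct geodesics of the same length with the same end point in $M$. So for $t>1$ we have $th\lambda\notin\cD$ for all $h\in\cH$, and $ts\lambda\notin D$ for all $s\in W$. Thus $D$ is $W$-invariant and $\cD\subset\cH D$.

Conversely, let $\lambda\in D$ and $\gamma\in\Gamma$, and take $y,y',c$ as in Lemma \ref{flat}. Here $c\in A$. The flats of that lemma can be moved to the flats $\Exp\fa_i$ by an element $h\in\cH$ which fixes $c(o)$. This element preserves $c\Exp(\cH\lambda)$. So $\mu=hy'\in\fa$ satisfies
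$$c^{-1}\Exp\mu\in\Exp\fa\cap\Exp(\cH\lambda)=\Exp(W\lambda).$$
Hence $\Psi(\mu)\in\Psi(s\lambda)+\Gamma^*$ for some $s\in W$. As $s\lambda$ is minimal, $F_0(y')=F_0(\mu)\ge F_0(\lambda)$. This holds for every $\gamma$, so $\cH\lambda\subset\cD$. Thus $\cD=\cH D$, and Lemma \ref{inv} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (3) by Theorem \ref{restr}. It remains to verify (C) for the trivial group $\Gamma$. In this case $W\ltimes\Gamma^*$ is the affine Weyl group. It has a fundamental domain $\cA\subset\fa_+$, the product of $V_0$ and the closed alcoves. The alcove of a sphere factor is $[0,\pi]$. At a boundary point $\lambda$ of $W\cA$ there is a root $\alpha$ with $\lambda-s_\alpha\lambda\in\Gamma^*\setminus0$. Hence $D\subset W\cA$.

Let $\lambda\in W\cA\setminus0$ and $\mu\in D$, with $\Psi(\lambda)-\Psi(\mu)\in\Gamma^*$. Put $u=w(\mu)-w(\lambda)$. The folding map $\fa\to\cA$ is piecewise affine with linear parts in $W$. It sends $\mu$ to $\mu_+$ and $\mu+u$ to $\lambda_+$. So $\lambda_+-\mu_+\in\conv(Wu)$. Choose $s\in W$ with $s^{-1}u=u_+$, and put $\eta=s^{-1}\xi_{\Psi(s\lambda_+)}\in\fa_+$. By convexity and (a),
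\begin{align*}
\tfrac12F_0(\mu)^2-\tfrac12F_0(\lambda)^2&=E(\Psi(s\mu_+))-E(\Psi(s\lambda_+))\\
&\ge\la\eta,\,u_+-(\lambda_+-\mu_+)\ra\ge0 .
\end{align*}
Since $\mu$ is minimal, equality holds throughout, and strict convexity gives $\mu_+=\lambda_+$. So $u=0$, and $\varphi_{\lambda-\mu}$ is the identity. This proves (C). It also shows that $D=W\cA$, so that $\cD=\cH\cA$ for $(P,F)$ itself.
\end{proof}

\begin{proof}[Necessity in Theorem \ref{quot}]
Let $M$ be CW-homogeneous. By Lemma \ref{inv}, $\cD=\cH D'$ with $D'=\cD\cap\fa\subset W\cA$. We claim that for each extreme $\lambda\in D'$ there is $\mu\in\fa$ with
\begin{equation}\label{claim}
\mu\ne\lambda,\qquad F_0(\mu)=F_0(\lambda),\qquad\varphi_{\mu-\lambda}\in\cZ,\qquad\varphi_{\Psi(\mu)-\Psi(\lambda)}\in\Gamma .
\end{equation}
On the boundary of $W\cA$ take $\mu=s_\alpha\lambda$ as above. By continuity of the cut time and discreteness of $\Gamma$, we may therefore assume that $\lambda$ is regular and interior to $W\cA$.

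For each $\gamma\in\Gamma$ and each group factor, choose a maximal torus $T_{\gamma,i}$ which contains $\gamma_i(o)$ and all $\exp w(y)_i$. This is possible because $\gamma$ preserves the fields $w(y)$. Choose $h\in\cH$ such that on each group factor the torus $\exp(h\fa_i)$ meets every $T_{\gamma,i}$ only in the center, and on each sphere $h\fa_i$ is not tangent to $R_i\cdot o$. Almost every $h$ has these properties. Indeed, $\Gamma$ is countable, the noncentral elements of a maximal torus have only finitely many centralizers, and the spheres have dimension at least five.

Put $y=h\lambda$. For $t$ slightly larger than one, the geodesic to $e(ty)$ minimizes in $P$ but not in $M$. So $d(o,\gamma e(y))=F_0(\lambda)$ for some $\gamma\ne1$. Since $\cH\lambda\subset\cD$, the point $\gamma e(y)$ is a nearest point of $\gamma e(\cH\lambda)$, and Lemma \ref{flat} applies. On a group factor the flat contains the regular element $\exp y_i$, so it is $\exp(h\fa_i)$. As $c_i(o)\in T_{\gamma,i}$, the element $c_i$ is central. On a sphere, $c_i^{-1}$ carries the flat to the great circle of $y_i$. This circle then contains $c_i^{-1}(o)$, so $c_i=\pm1$. Thus $c\in\cZ$ and $y'=h\mu$ with $\mu\in\fa$. It follows that $c=\varphi_{\mu-\lambda}$ and $\gamma=\varphi_{\Psi(\mu)-\Psi(\lambda)}$, which proves (\ref{claim}).

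By (\ref{partner}) and (\ref{claim}), the geodesics from $o$ stop minimizing in $P/(\Gamma\cap A)$ at the same time as in $M$. So the covering $P/(\Gamma\cap A)\to M$ preserves the distance from $o$. Hence it is trivial, and $\Gamma\subset A$. Also $D'\subset D$, and (\ref{claim}) gives $D'=D$. Therefore (C) holds for every coset with at most two shortest vectors.

Let $S\subset\fa$ be the set of points whose coset has at least three shortest vectors. It is closed, and it lies in a locally finite union of sets
$$\{v:f(v+a_1)=f(v+a_2)=f(v+a_3)\},\qquad a_1,a_2,a_3\in\Gamma^*\text{ distinct}.$$
These are submanifolds of codimension two, because no three points of the dual indicatrix are collinear. For $v\notin S$ put $\kappa(v)=\varphi_\lambda\cZ\in A/\cZ$, where $\lambda$ is minimal and $\Psi(\lambda)\in v+\Gamma^*$. This map is well defined and continuous. Since $S$ disconnects no ball, the limit values of $\kappa$ at any $v\in\fa$ form a connected set. Each limit value is the class of one of the finitely many minimal $\lambda$ belonging to $v$. Each such class occurs, as the limit along $v+(t-1)\Psi(\lambda)$ for $t\uparrow1$. So these classes coincide, which is (C).
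\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $w=F_0\,w_0$, the pairs in (C) satisfy $\lambda-\mu=\Psi(\lambda)-\Psi(\mu)$. These differences generate $\Gamma^*$, because the translates of $\Psi(D)$ form a locally finite closed cover of the connected space $\fa$. So (C) is equivalent to $\Gamma\subset\cZ$.

If $F$ is Riemannian, the maps $\sigma_\alpha$ are linear. By (\ref{recover}), $w|_\fa$ is then linear. Being $W$-invariant, it depends only on the $V_0$-component. Write $x_0$ for the $\R^m$-component of $x\in P$. The diffeomorphism $x\mapsto\varphi_{w(x_0)}(x)$ pulls $F$ back to the metric of $(F_0,0)$, which is a Riemannian product metric. It conjugates $\gamma\in\Gamma$ to $\varphi_{-w(\gamma_0)}\gamma\in R$. So we may assume $w=0$, and the first assertion applies. The geodesic symmetry of $P$ at $o$ inverts every element of $\cZ$, so it descends to the quotient.
\end{proof}

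\end{document}
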